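\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\ESC}{\mathsf{ESC}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\OC}{\mathsf{OC}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}
\title{A short proof of the (non-)formality of the extended Swiss Cheese operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Willwacher's theorem that the extended Swiss Cheese operad $\ESC_{m,n}$ is formal if $n-m\geq 2$ and is not formal if $n-m=1$. The first statement follows from the ordinary formality of the little disks operads by a dimension count. The second follows from an elementary obstruction in arity three. We use no result on the (non-)formality of the maps between little disks operads.
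\end{abstract}
\maketitle

\section{Introduction}

An operation of the little $n$-disks operad $\lD_n$ is a family of non-overlapping round disks in the unit disk of $\R^n$. The choice of a subspace $\R^m\subset\R^n$ leads to a two-colored operad, the extended Swiss Cheese operad $\ESC_{m,n}$. Its part of output color one is $\lD_n$, with all inputs of color one. In output color two, the space of operations with a set $A$ of inputs of color one and a set $B$ of inputs of color two is
\[
\ESC_{m,n}(A,B)=\{x\in \lD_n(A\sqcup B)\mid \text{the disks labelled by $B$ are centered on }\R^m\}.
\]
All compositions are those of $\lD_n$. The purpose of this paper is to give a simple proof of the following result.

\begin{thm}[Willwacher {\cite[Theorem 1.1]{W}}]\label{thm:main}
Let $n>m\geq 1$.
\begin{enumerate}
\item If $n-m\geq 2$, then $\ESC_{m,n}$ is rationally formal.
\item If $n-m=1$, then the operad of chains of $\ESC_{m,n}$ is not formal over $\R$, nor over any other field of characteristic zero.
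\end{enumerate}
\end{thm}

As in \cite{W}, rational formality includes the commutative products: there is a zigzag of quasi-isomorphisms of homotopy Hopf cooperads between the Sullivan forms on $\ESC_{m,n}$ and their cohomology.\footnote{The two ranges are misprinted as $n>m-1$ and $n=m-1$ in the statement in \cite{W}. The ranges above are the ones proved there.}

The only deep result we quote is the formality of a single little disks operad (Theorem \ref{thm:absolute}). It does not involve the subspace $\R^m\subset\R^n$, and any proof of (1) must use or reprove it, since $\lD_n$ is the color one part of $\ESC_{m,n}$. We read it as a flat connection on the configuration spaces of $\R^n$. If $n-m\geq2$, then the configuration spaces of $\R^m$ have such small dimension that the connection can be gauged to zero on them, and (1) follows. For (2) we look at the boundaries of two configuration spaces of a half-space. They show that formality would produce a scalar $t$ with $2t=\pm1$ and $t^2=\pm t$.

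\subsection*{Remark about earlier work.}
The proof in \cite{W} reduces both statements to theorems about the map $\lD_m\to\lD_n$. These are its rational formality in codimension at least two, due to Fresse and Willwacher \cite{FW}, and its non-formality in codimension one, due to Turchin and Willwacher \cite{TW}. The latter rests on graph complexes and configuration space integrals, and the reduction to it needs a homotopy theory of operadic torsors. We need neither of the two theorems, nor the torsors.

We keep from \cite{W} the description of the operad as a pullback and of its model as a pushout. The count in Lemma \ref{lem:count} is a Lie algebra version of a known comparison of dimension and connectivity, by which G\"oppl and Weiss \cite{GW} show that the space of derived maps $\lD_m\to\lD_n$ is $(n-m-1)$-connected for $n-m\geq 2$; see also \cite{FTW}. The operad of fundamental chains in Section \ref{sec:one} is, for $n=2$, the operad of open-closed homotopy algebras of Kajiura and Stasheff \cite{KS,Ho}. Relation \eqref{equ:k} is in substance the one behind Livernet's proof \cite{Li} that the usual Swiss Cheese operad is not formal. For $\ESC_{m,m+1}$ it gives no contradiction by itself, and its combination with \eqref{equ:v} appears to be new. A direct obstruction was envisaged in \cite[Remark 5.3]{W}, but in arity four.

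\section{Notation and preliminaries}

\subsection{Basic notions}
Operads are indexed by finite sets, and $r$ also denotes the set $\{1,\dots,r\}$. For $a\in A$ the composition is a map
\[
\circ_a\colon \oP(A)\times\oP(B)\to\oP(A\circ_aB),\qquad A\circ_aB:=(A\setminus a)\sqcup B.
\]
Before Section \ref{sec:one} we admit the empty configuration as an operation. Thus $B=\emptyset$ is allowed, and then $\circ_a$ forgets the input $a$. In Section \ref{sec:one} we discard the operations without inputs. Discarding them preserves formality, so Theorem \ref{thm:main} will be proved for both conventions.

\subsection{Rational models of operads}
We write $\Omega(X)$ for the dg commutative algebra (dgca) of Sullivan forms over $\Q$ on a simplicial set $X$, or on the singular complex of a space $X$. Every form on a simplicial subset extends to $X$ \cite[\S10]{FHT}.

A Hopf cooperad is a cooperad in dgcas. Let $\M$ be a Hopf cooperad and $\oP$ a topological operad, both possibly colored. A \emph{morphism} $\phi\colon\M\to\Omega(\oP)$ is a family of dgca maps $\M(A)\to\Omega(\oP(A))$, natural in bijections, such that each $\circ_a^*\phi$ equals the composite
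\[
\M(A\circ_aB)\longrightarrow \M(A)\otimes\M(B)\xrightarrow{\ \phi\times\phi\ }\Omega(\oP(A)\times\oP(B)).
\]
Such a family defines a morphism to the homotopy Hopf cooperad of forms on $\oP$, whose value on a tree is $\Omega(\prod_v\oP(v))$, cf.\ \cite{LV,W}. To prove that $\oP$ is rationally formal it therefore suffices to find arity-wise quasi-isomorphisms $H^\bullet(\oP)\leftarrow\M\to\Omega(\oP)$.

\subsection{The Fulton--MacPherson operad}\label{sec:FM}
For $|S|\geq2$, the non-constant maps $S\to\R^n$ modulo translations and positive dilations form a sphere. The space $\FM_n(A)$ is the closure of the image of the configuration space $\mathrm{Conf}_A(\R^n)$ in the product of these spheres over all $S\subset A$. It is a point if $|A|\leq1$. These spaces form a semi-algebraic operad. We use the following standard facts, see \cite[\S5]{LV} and \cite{Co}.
\begin{itemize}
\item For $r\geq2$, $\FM_n(r)$ is a compact manifold with corners of dimension $n(r-1)-1$, and $\mathrm{Conf}_r(\R^n)\to\FM_n(r)$ is a homotopy equivalence.
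\item The compositions with $|A|,|B|\geq2$ are embeddings. Their images, the \emph{faces}, cover the boundary. Two distinct faces are disjoint or meet in the image of a composition of three operations.
\item $\FM_m$ is a suboperad of $\FM_n$, and each face of $\FM_n(r)$ meets $\FM_m(r)$ in the corresponding face.
\item The forgetful map $\FM_n(A\sqcup B)\to\FM_n(B)$ is a fiber bundle. Its fiber has the homotopy type of $\mathrm{Conf}_A(\R^n\setminus\{|B|\text{ points}\})$. For $n\geq2$ the cohomology of the total space surjects onto that of the fiber.
\end{itemize}
We put $\e_n=H_\bullet(\FM_n)$ and $\e_n^*=H^\bullet(\FM_n)$. For $n\geq2$ the operad $\e_n$ is the Poisson operad with bracket of degree $n-1$, and the algebra $\e_n^*(A)$ is generated by the classes $\omega_{ij}$ pulled back from $\FM_n(\{i,j\})=S^{n-1}$.

\subsection{The Drinfeld--Kohno Lie algebras}
For $n\geq2$ let $\p_n(A)$ be the graded Lie algebra over $\Q$ with generators $t_{ij}=(-1)^nt_{ji}$, $i\neq j\in A$, of cohomological degree $2-n$, and relations
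\[
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0\qquad(i,j,k,l\text{ distinct}).
\]
These Lie algebras form an operad with respect to the direct sum. The composition is the Lie algebra map $\p_n(A)\oplus\p_n(B)\to\p_n(A\circ_aB)$ that sends $t_{aj}$ to $\sum_{b\in B}t_{bj}$ and preserves the other generators.

The \emph{weight} of a Lie monomial is the number of its letters $t_{ij}$, and its \emph{support} is the set of indices that occur. The relations are homogeneous for both. Hence $\p_n(A)=\bigoplus_{S\subset A}\q(S)$, where $\q(S)\subset\p_n(S)$ is the part with support exactly $S$, and forgetting $a$ is the projection onto the summands with $a\notin S$. Monomials with disjoint supports commute. By induction, the edges $ij$ of a non-zero monomial therefore form a connected graph on its support. Indicating the weight by a subscript, we conclude that
\begin{equation}\label{equ:support}
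\q(r)_w=0\quad\text{if } r-1>w.
\end{equation}

Let $\M_n(A)$ be the Chevalley--Eilenberg dgca of $\p_n(A)$, freely generated by the shifted duals of the spaces $\p_n(A)_w$. Then $\M_n$ is a Hopf cooperad. The formality of the little disks operad goes back to Tamarkin \cite{T} and Kontsevich \cite{K,LV}. We use its rational form.

\begin{thm}[{\cite[Chapter II.14]{Fr}, \cite[Theorem B]{FW}}]\label{thm:absolute}
For $n\geq2$ there are quasi-isomorphisms
\[
\e_n^*\xleftarrow{\ \psi_n\ }\M_n\xrightarrow{\ \phi_n\ }\Omega(\FM_n),
\]
where $\psi_n$ sends the dual of $t_{ij}$ to $\omega_{ij}$ and the generators of higher weight to zero.
\end{thm}

In the references $\phi_n$ appears in adjoint form, as a map from a cofibrant simplicial model of $\lD_n$ to the Maurer--Cartan space of $\p_n$. The singular complex of $\FM_n$ is such a model: in positive arities it is the free operad on the simplices that lie in no face, and the symmetric groups act freely. For another proof of rational formality see \cite{BH}.

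The components of $\FM_1(A)$ are contractible. So for $n=1$ we take $\M_1=\e_1^*$ and $\psi_1=\mathrm{id}$, and let $\phi_1$ be the inclusion of the locally constant functions.

\section{The colored operad $\FM_{m,n}$}

\subsection{Replacing disks by points}
Following \cite{W}, let $\FM_{m,n}$ be the two-colored operad given by $\FM_n$ in output color one and by
\[
\FM_{m,n}(A,B)=\FM_n(A\sqcup B)\times_{\FM_n(B)}\FM_m(B)\ \subset\ \FM_n(A\sqcup B)
\]
in output color two. The compositions at $a\in A$ and at $b\in B$ are
\begin{equation}\label{equ:comp}
(x,y)\circ_ax'=(x\circ_ax',y),\qquad (x,y)\circ_b(x',y')=(x\circ_bx',y\circ_by').
\end{equation}

\begin{lemma}\label{lem:compare}
The operads $\ESC_{m,n}$ and $\FM_{m,n}$ are weakly equivalent.
\end{lemma}
\begin{proof}
Salvatore's comparison of $\lD_n$ with $\FM_n$ \cite[Proposition 4.9]{Sa} respects the colors; we recall it. A point of the Boardman--Vogt resolution $W\ESC_{m,n}\xrightarrow{\sim}\ESC_{m,n}$ is a tree of operations whose inner edges have lengths $s\in[0,1]$. When an identity is deleted, the adjacent values of $1-s$ are multiplied. Insert on each inner edge the concentric disk of radius $1-s$. For a set $S$ of at least two leaves, compose the smallest subtree containing $S$ and record the centers of the disks labelled by $S$. They do not all coincide, even if some radii are zero, because two of them lie inside different disks of the lowest operation. This gives a continuous map to the product of spheres of Section \ref{sec:FM}. It lands in $\FM_{m,n}$ when all $s<1$, hence always, and it takes grafting ($s=1$) to composition.

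On one-vertex trees this operad map takes the centers of the disks. It is then the composite
\[
\ESC_{m,n}(A,B)\to\mathrm{Conf}_{A\sqcup B}(\R^n)\times_{\mathrm{Conf}_B(\R^n)}\mathrm{Conf}_B(\R^m)\to\FM_{m,n}(A,B).
\]
The first map is an equivalence by shrinking disks. The second is an equivalence on each of the three factors, and both pullbacks are taken along fiber bundles.
\end{proof}

From now on we work with $\FM_{m,n}$.

\subsection{Cohomology}
\begin{lemma}\label{lem:cohomology}
The $\e_n^*(B)$-module $\e_n^*(A\sqcup B)$ is free, and the natural map
\[
\e_n^*(A\sqcup B)\otimes_{\e_n^*(B)}\e_m^*(B)\to H^\bullet(\FM_{m,n}(A,B))
\]
is an isomorphism.
\end{lemma}
\begin{proof}
Choose classes in $\e_n^*(A\sqcup B)$ that restrict to a basis of the cohomology of the fibers over $\FM_n(B)$. By the Leray--Hirsch theorem they form a basis over $\e_n^*(B)$. By the same theorem for the restricted bundle over $\FM_m(B)$, they give a basis of $H^\bullet(\FM_{m,n}(A,B))$ over $\e_m^*(B)$.
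\end{proof}

\section{Formality in codimension at least two}

In this section $n-m\geq2$.

\subsection{A Lie algebra of forms}
Let $\oP$ be $\FM_m$ or $\FM_n$. In both cases the coefficients will be $\p_n$. For $w\geq1$ let $L_w(\oP)$ be the complex of families $\xi_A\in\Omega(\oP(A))\otimes\p_n(A)_w$ that are natural in bijections and satisfy
\begin{equation}\label{equ:compatible}
\circ_a^*\,\xi_{A\circ_aB}=\xi_A\circ_a\xi_B\qquad\text{on }\oP(A)\times\oP(B)
\end{equation}
for all $a\in A$ and all $B$. On the right, both forms are pulled back to the product, and the linear map $\p_n(A)\oplus\p_n(B)\to\p_n(A\circ_aB)$ is applied to the pair. Since this map preserves brackets, $L(\oP)=\prod_wL_w(\oP)$ is a dg Lie algebra.

A dgca map $\M_n(A)\to\Omega(\oP(A))$ is the same as a Maurer--Cartan element of $\prod_w\Omega(\oP(A))\otimes\p_n(A)_w$, and \eqref{equ:compatible} is the compatibility with cocompositions, written on generators. So the morphisms $\M_n\to\Omega(\oP)$ are exactly the Maurer--Cartan elements of $L(\oP)$. The element $0$ corresponds to the augmentation $\M_n(A)\to\Q\subset\Omega(\oP(A))$.

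\begin{lemma}\label{lem:count}
The restriction $L_w(\FM_n)\to L_w(\FM_m)$ is surjective, and $H^j(L_w(\FM_m))=0$ for $j\geq0$.
\end{lemma}
\begin{proof}
Define $L_w^{\leq r}(\oP)$ in the same way, using only sets with at most $r$ elements. Then $L_w^{\leq1}(\oP)=0$. For $r\geq 2$ let $\partial$ be the union of the singular complexes of the faces of $\oP(r)$, and let $\Omega(\oP(r),\partial)$ be the complex of forms vanishing on $\partial$. The faces are subcomplexes of a triangulation, so this complex computes the cohomology of $\oP(r)$ relative to its boundary. We claim that the sequence
\begin{equation}\label{equ:layers}
0\to\big(\Omega(\oP(r),\partial)\otimes\q(r)_w\big)^{S_r}\to L_w^{\leq r}(\oP)\to L_w^{\leq r-1}(\oP)\to0
\end{equation}
is exact. Given a family in arities below $r$, the equations \eqref{equ:compatible} impose two conditions on the $S_r$-invariant element $\xi_r$.
\begin{enumerate}
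\item[(a)] The equations with $B=\emptyset$ prescribe its component of support $S$ for each $S\subsetneq r$. It must be the pullback of the $\q(S)$-component of $\xi_S$.
\item[(b)] The equations with $|A|,|B|\geq2$ prescribe its restriction to each face.
\end{enumerate}
This identifies the kernel in \eqref{equ:layers}. For surjectivity, note that the forms prescribed by (b) agree on the intersection of two faces, where both are the composite of three members of the given family. So they define a form on $\partial$. This form is consistent with (a), because forgetting an input commutes with composition, both in $\oP$ and in $\p_n$. Now define the components of proper support by (a), extend the $\q(r)$-component from $\partial$ to $\oP(r)$ in any way, and average over $S_r$. This proves the claim.

By \eqref{equ:support} the kernel in \eqref{equ:layers} vanishes unless $r-1\leq w$. Hence $L_w(\oP)=L_w^{\leq w+1}(\oP)$, and by induction on $r$ it suffices to prove both assertions for the kernels with $r-1\leq w$.

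A form on $\FM_m(r)$ that vanishes on the faces extends by zero to the faces of $\FM_n(r)$, and from there to all of $\FM_n(r)$. Averaging over $S_r$ gives the first assertion. For the second, $\FM_m(r)$ has dimension $m(r-1)-1$, and $\q(r)_w$ sits in degree $-w(n-2)$. So for $\oP=\FM_m$ the kernel has no cohomology above degree
\[
m(r-1)-1-w(n-2)\ \leq\ -w(n-m-2)-1\ <\ 0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:gauge}
The quasi-isomorphism $\phi_n$ can be chosen so that the composite $\M_n\to\Omega(\FM_n)\to\Omega(\FM_m)$ is the augmentation.
\end{prop}
\begin{proof}
Let $\alpha\in L(\FM_n)$ be the Maurer--Cartan element of $\phi_n$, and let $\bar\alpha$ be its restriction to $\FM_m$. Suppose that $\bar\alpha$ vanishes in weights below $w$. Then $\bar\alpha_w$ is a cocycle of degree one, by the Maurer--Cartan equation. By Lemma \ref{lem:count} there is a $\xi\in L_w(\FM_n)$ of degree zero such that $d\xi$ restricts to $\bar\alpha_w$. Replace $\alpha$ by its gauge transform
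\[
e^{\xi}\cdot\alpha=\alpha-d\xi+(\text{terms of weight}>w).
\]
Now $\bar\alpha$ vanishes in weight $w$ as well. Do this for $w=1,2,\dots$. Each weight is changed only finitely often, so in the limit we obtain a Maurer--Cartan element with $\bar\alpha=0$.

The weight one part of $\alpha$ has changed by an exact term, and the algebra $H(\M_n(A))\cong\e_n^*(A)$ is generated in weight one. So the new morphism induces the same map in cohomology as the old one.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm:main}}
Let $\epsilon\colon\M_n\to\M_m$ be the map of Hopf cooperads given in each arity by the augmentation followed by the unit. Define a two-colored Hopf cooperad $\M_{m,n}$ by $\M_n$ in output color one and by the pushout along $\epsilon$,
\[
\M_{m,n}(A,B)=\M_n(A\sqcup B)\otimes_{\M_n(B)}\M_m(B),
\]
in output color two, with the cocompositions dual to \eqref{equ:comp}.

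Choose $\phi_n$ as in Proposition \ref{prop:gauge}, so that its restriction to $\FM_m$ is $\phi_m\epsilon$. Likewise the restriction of $\psi_n$ is $\psi_m\epsilon$, because $\omega_{ij}$ vanishes on $S^{m-1}$. We therefore have well-defined maps
\begin{equation}\label{equ:zigzag}
H^\bullet(\FM_{m,n})\xleftarrow{\ \psi_n\otimes\psi_m\ }\M_{m,n}\xrightarrow{\ \phi_n\otimes\phi_m\ }\Omega(\FM_{m,n}).
\end{equation}
They respect the cocompositions, since they do so on each tensor factor. In output color one they are the quasi-isomorphisms $\psi_n$ and $\phi_n$.

The dgca $\M_n(A\sqcup B)$ arises from $\M_n(B)$ by freely adjoining generators, and the differential of a generator involves only generators of lower weight. So the tensor product defining $\M_{m,n}(A,B)$ is a derived one. By the freeness in Lemma \ref{lem:cohomology}, the higher Tor groups in its K\"unneth spectral sequence vanish, and
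\[
H(\M_{m,n}(A,B))=H(\M_n(A\sqcup B))\otimes_{H(\M_n(B))}H(\M_m(B)).
\]
Compare this with the tensor product in Lemma \ref{lem:cohomology}. Each map in \eqref{equ:zigzag} induces isomorphisms on all three factors, and is therefore a quasi-isomorphism. \qed

\section{Non-formality in codimension one}\label{sec:one}

Now let $n=m+1$. We work over a field $\K$ of characteristic zero, with homological grading and without operations of arity zero. We write $C$ for semi-algebraic chains. As a symmetric monoidal functor, $C$ is weakly equivalent to singular chains \cite[Proposition 7.2]{HLTV}. By Lemma \ref{lem:compare} it suffices to show that $C(\FM_{m,n})$ is not formal.

\subsection{Fundamental chains of the half-space}
Recall the Fulton--MacPherson version $\SC_n$ of the usual Swiss Cheese operad, see \cite{V} and \cite[\S2.1]{W2}. In output color one it is $\FM_n$. For $2|A|+|B|\geq2$, consider configurations of points $A$ in the open upper half-space of $\R^n$ and points $B$ in its boundary $\R^m$. Add the mirror images $\bar A$ of the points $A$, and let $\SC_n(A,B)$ be the closure of these configurations in $\FM_n(A\sqcup\bar A\sqcup B)$. This is a compact orientable semi-algebraic manifold with corners of dimension $n|A|+m|B|-n$.

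Its faces are the images of the compositions, and they are of two kinds. Either at least two points of $A$ collide in the open half-space, or a proper subset $A'\sqcup B'$ of the points, with $2|A'|+|B'|\geq2$, converges to a point of $\R^m$. Forgetting $\bar A$ defines an operad map $\SC_n\to\FM_{m,n}$.

The strata of $\SC_n$ are indexed by trees, and the fundamental chains of their components span a dg suboperad $\OC\subset C(\SC_n)$. As a graded operad, $\OC$ is freely generated by the fundamental chains of the components of the spaces $\FM_n(r)$, $r\geq2$, and $\SC_n(A,B)$. The differential of a generator is the signed sum of its faces, so it involves only generators of lower degree. Hence $\OC$ is cofibrant in the model category of two-colored dg operads over $\K$, in which every object is fibrant \cite{Hi}.

Let $\beta$ be the generator of degree $m$ given by $\FM_n(2)=S^m$. We also name the following generators of output color two.
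\[
\begin{array}{c|cccccc}
\text{generator}&\iota&\lambda&h&k&u&v\\ \hline
(|A|,|B|)&(1,0)&(0,2)&(1,1)&(2,0)&(1,2)&(2,1)\\
\text{degree}&0&m-1&m&m+1&2m&2m+1
\end{array}
\]
We write $a_1,a_2$ for inputs of color one and $b$ for an input of color two. Listing the three faces of $\SC_n(2,0)$ and the six faces of $\SC_n(2,1)$ gives
\begin{align}
\partial k(a_1,a_2)={}&\pm\iota(\beta(a_1,a_2))\pm h(a_1;\iota(a_2))\pm h(a_2;\iota(a_1)),\label{equ:k}\\
\partial v(a_1,a_2;b)={}&\pm h(\beta(a_1,a_2);b)\pm h(a_1;h(a_2;b))\pm h(a_2;h(a_1;b))\label{equ:v}\\
&\pm u(a_1;\iota(a_2),b)\pm u(a_2;\iota(a_1),b)\pm\lambda(k(a_1,a_2),b).\notag
\end{align}
If $m=1$, the spaces $\SC_n(0,2)$ and $\SC_n(1,2)$ have two components, and each term of the last line stands for a signed sum of two terms. The values of the signs will play no role.

\subsection{Proof of the second part of Theorem \ref{thm:main}}
Suppose that a zigzag of quasi-isomorphisms joins $C(\FM_{m,n})$ to $H:=H_\bullet(\FM_{m,n};\K)$. After composing with an automorphism of $H$, we may assume that it induces the identity in homology. Since $\OC$ is cofibrant, the map $\OC\to C(\SC_n)\to C(\FM_{m,n})$ can be carried along the zigzag. We obtain a map of dg operads
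\[
F\colon\OC\to H
\]
that sends each cycle to its homology class in $\FM_{m,n}$. The differential of $H$ is zero, so $F\partial=0$.

For $|B|\leq1$ we have $\FM_{m,n}(A,B)=\FM_n(A\sqcup B)$. These components of $H$, and the compositions among them, are thus those of the Poisson operad $\e_n$. In these terms:
\begin{itemize}
\item $F(\iota)$ is the unit of $\e_n(1)$ and $F(\beta)$ is the bracket, because $\iota$ and $\beta$ are cycles.
\item $F(h)(a;b)=t\,[a,b]$ for some $t\in\K$, because the bracket spans $H_m(S^m)$.
\item $F(k)=0$, because $H_{m+1}(S^m)=0$.
\item $F(u)=0$. Indeed, $\FM_{m,n}(1,2)$ is a bundle over $S^{m-1}$ with fiber homotopy equivalent to $S^m\vee S^m$, so it has no homology in degree $2m$.
\end{itemize}
Applying $F$ to \eqref{equ:k} gives $(\pm1\pm t\pm t)[a_1,a_2]=0$. Hence $t=\pm\frac12$. Applying $F$ to \eqref{equ:v} gives
\[
\pm t\,[[a_1,a_2],b]\pm t^2\,[a_1,[a_2,b]]\pm t^2\,[a_2,[a_1,b]]=0.
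\]
These three brackets span the two-dimensional space $\e_n(3)_{2m}$. Every linear relation among them is therefore a multiple of the Jacobi identity, whose coefficients are $\pm1$. It follows that $t^2=\pm t$, that is, $\frac14=\pm\frac12$. This contradiction completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
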